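\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Fisher-KPP equation with advection: a short proof]{A short proof of the long time classification for the Fisher-KPP equation with advection and free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t=u_{xx}-\beta u_x+f(u)$ between two Stefan free boundaries $g(t)<h(t)$, with $f$ of Fisher-KPP type. Gu, Lou and Zhou classified the long time behavior for every $\beta>0$: a dichotomy for small advection, a trichotomy for medium-sized advection, and vanishing for large advection. We give a short proof of the whole classification under the same hypotheses. It rests on two observations. First, counting the intersections of a solution with its own generic translates shows that $h'(t)$ always converges. Second, one exponentially weighted mass inequality bounds the left boundary, characterizes vanishing, and bounds the right boundary from below. We also reprove the asymptotic profiles of spreading solutions.
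\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the free boundary problem
\begin{equation}\label{p}
\left\{\begin{array}{ll}
u_t=u_{xx}-\beta u_x+f(u), & g(t)<x<h(t),\ t>0,\\
u(t,g(t))=0,\quad g'(t)=-\mu u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), & t>0,\\
-g(0)=h(0)=h_0,\quad u(0,x)=u_0(x), & |x|\le h_0.
\end{array}\right.\tag{$P$}
\end{equation}
Here $\mu,\beta,h_0>0$, and $f\in C^1([0,\infty))$ satisfies
\begin{equation}
\left\{\begin{array}{l}
f(0)=f(1)=0,\quad (1-u)f(u)>0\ \text{ for } u>0,\ u\ne1,\\
f'(0)>0>f'(1),\quad f(u)\le f'(0)u\ \text{ for } u\ge0.
\end{array}\right.\tag{$F$}
\end{equation}
One thinks of $u$ as the density of a species carried by a current, and of $[g(t),h(t)]$ as its range.

For $\beta=0$, Du and Lin \cite{DuLin} and Du and Lou \cite{DuLou} showed that every solution either spreads or vanishes, and Du, Matsuzawa and Zhou \cite{DMZ} found the precise shape of the spreading ones. Small advection was treated by Gu, Lin and Lou \cite{GLL1,GLL2} and by Kaneko and Matsuzawa \cite{KM}. The classification for all $\beta>0$ is due to Gu, Lou and Zhou \cite{GLZ}. Sun, Lou and Zhou \cite{SLZ} extended part of it to time-periodic coefficients, without the sharp threshold or the transition profile for medium-sized advection. We know of no other proof of the full classification.

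The results are expressed through one family of traveling waves. Put
\[
\lambda:=\sqrt{f'(0)},\qquad c_0:=2\lambda,\qquad s:=\beta-c_0,\qquad s_+:=\max\{s,0\},
\]
and extend $f$ by $\lambda^2u$ for $u<0$. For $c\ge0$ let $q_c$ be the maximal solution of
\begin{equation}\label{qc}
q''+(c-\beta)q'+f(q)=0\quad(z\le0),\qquad q(0)=0,\quad -\mu q'(0)=c.
\end{equation}
Then $q_c(x-ct)$ satisfies the equation in \eqref{p} and the Stefan condition at $x=ct$, and $q_0\equiv0$. By Lemma \ref{waves} below, exactly one speed $c^*=c^*(\beta)>0$ gives a decreasing profile $U^*:=q_{c^*}$ with $U^*(-\infty)=1$, the \emph{semi-wave}. Exactly one $\beta^*>c_0$ satisfies $c^*(\beta^*)=\beta^*-c_0$. For $c_0<\beta<\beta^*$, the \emph{tadpole-like wave} $V^*:=q_s$ is positive on $(-\infty,0)$ and tends to $0$ at $-\infty$.

The proof in \cite{GLZ} follows, case by case, the intersections of $u$ with several kinds of waves. It also uses a zero number lemma for arbitrary contacts of free boundaries, the estimates of \cite{HNRR} on the logarithmic delay of KPP fronts, two moving plane arguments, and a general theorem on convergence to stationary solutions. We replace these by two observations.

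\emph{The velocity $h'(t)$ always converges} (Proposition \ref{speed}). We compare $u(t,x)$ with $u(t+\tau,x+\ell)$. For almost every $\ell$ their right boundaries cross transversally, and each crossing removes an intersection point. Hence $h(t+\tau)-h(t)$ cannot oscillate.

\emph{For $\beta\ge c_0$, the mass $\int e^{-\lambda(x-st)}u\,dx$ controls both boundaries} (Lemma \ref{mass}). One integration by parts shows that $g$ is bounded, that either $h$ is bounded or $h(t)-st\to\infty$, and that vanishing is an open condition.

For $c_0\le\beta<\beta^*$ the limit of $h'$ can then only be $0$, $s$ or $c^*$, which leads to the trichotomy.

Several ideas come from earlier work. From \cite{GLZ} we keep the identification of a limit profile by a persistent multiple zero, the compactly supported lower solutions, the shift argument for the sharp threshold, and the use of tadpole-like waves at the back. Intersecting a solution with its translates is familiar in periodic problems \cite{BPS,DGM}. The loss of a zero when free boundaries meet appears in \cite{DLZ} (see also \cite{Lou}), and \cite{CLZ} counts sign changes of $h(t)-b$ in a related problem. Exponential moments were used for another free boundary problem in \cite{BBD}. The two barriers in Section 3.4 come from \cite{AW} and \cite{FM,DMZ}.

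Section 2 states the results and Section 3 collects the tools. Section 4 proves the classification. Section 5, which is not needed for it, treats the profiles of spreading solutions. No result of \cite{GLZ} is assumed.

\section{Main Results}
Fix $\phi$ in
\[
\mathscr X(h_0):=\{\phi\in C^2([-h_0,h_0]):\ \phi(\pm h_0)=0,\ \phi\ge0,\ \phi\not\equiv0\},
\]
and let $(u,g,h)$ solve \eqref{p} with $u_0=\sigma\phi$, $0<\sigma<\infty$. The intervals $I(t):=[g(t),h(t)]$ expand. We write $g_\infty,h_\infty$ for the limits of their endpoints, put $I_\infty:=(g_\infty,h_\infty)$, and set $u=0$ outside $I(t)$. As in \cite{GLZ}, the possible behaviors as $t\to\infty$ have the following names.
\begin{itemize}
\item \emph{Spreading}: $I_\infty=\R$ and $u\to1$ locally uniformly.
\item \emph{Vanishing}: $I_\infty$ is bounded and $\|u(t,\cdot)\|_\infty\to0$.
\item \emph{Virtual spreading}: $g_\infty>-\infty$, $h_\infty=\infty$, $u\to0$ locally uniformly in $I_\infty$, and for some $c>0$
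\begin{equation}\label{vs}
u(t,\cdot+ct)\to1\quad\text{locally uniformly in }\R.
\end{equation}
\item \emph{Virtual vanishing}: $g_\infty>-\infty$, $h_\infty=\infty$ and $\|u(t,\cdot)\|_\infty\to0$.
\end{itemize}
The classification consists of the next four theorems, numbered as in \cite{GLZ}.

\begin{thm}[the case $0<\beta<c_0$]\label{small}
There is $\sigma^*\in[0,\infty]$ such that the solution spreads if $\sigma>\sigma^*$. If $\sigma\le\sigma^*$ it vanishes, and $|I_\infty|\le2\pi/\sqrt{c_0^2-\beta^2}$.
\end{thm}

\begin{thm}[the case $c_0<\beta<\beta^*$]\label{medium}
There is $\sigma^*\in(0,\infty]$ with the following properties.
\begin{itemize}
\item[(i)] If $\sigma>\sigma^*$, there is virtual spreading, and \eqref{vs} holds for every $c\in(s,c^*)$.
\item[(ii)] If $\sigma<\sigma^*$, the solution vanishes.
\item[(iii)] If $\sigma=\sigma^*$, then $g_\infty>-\infty$, $h'(t)\to s$, and $h(t)=st+\varrho(t)$ with $\varrho(t)=o(t)$ and $\varrho(t)\to\infty$. Moreover,
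\[
\|u(t,\cdot)-V^*(\cdot-st-\varrho(t))\|_{L^\infty(I(t))}\to0.
\]
\end{itemize}
\end{thm}

\begin{thm}[the case $\beta=c_0$]\label{critical}
There are $0<\sigma_*\le\sigma^*\le\infty$ giving vanishing for $\sigma<\sigma_*$, virtual vanishing for $\sigma_*\le\sigma\le\sigma^*$, and virtual spreading for $\sigma>\sigma^*$. In the last case \eqref{vs} holds for every $c\in(0,c^*)$.
\end{thm}

\noindent
Whether $\sigma_*=\sigma^*$ here was left open in \cite{GLZ}. We do not address that question.

\begin{thm}[the case $\beta\ge\beta^*$]\label{large}
Every solution vanishes.
\end{thm}

The remaining theorem of \cite{GLZ} describes the spreading solutions more precisely. Let $Q$ be the classical wave of minimal speed \cite{AW}:
\[
Q''-c_0Q'+f(Q)=0,\quad Q'>0,\quad Q(-\infty)=0,\quad Q(0)=\tfrac12,\quad Q(\infty)=1.
\]
For $0<\beta<c_0$, put $c_l^*:=-c^*(-\beta)\in(-c^*,0)$, and let $U_l^*$ be the mirror image of the semi-wave for $-\beta$. Extend $U^*$ and $U_l^*$ by zero.

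\begin{thm}\label{profile}
For a spreading or virtually spreading solution, $h'(t)\to c^*$ and $h(t)-c^*t\to H_\infty\in\R$.
\begin{itemize}
\item[(i)] If $0<\beta<c_0$, then also $g'(t)\to c_l^*$, $g(t)-c_l^*t\to G_\infty\in\R$, and
\[
\|u(t,\cdot)-U^*(\cdot-c^*t-H_\infty)\,U_l^*(\cdot-c_l^*t-G_\infty)\|_{L^\infty(I(t))}\to0.
\]
\item[(ii)] If $c_0\le\beta<\beta^*$, there is $\theta(t)=o(t)$ with $\theta(t)\to\infty$ such that
\[
\|u(t,\cdot)-U^*(\cdot-c^*t-H_\infty)\,Q(\cdot-st-\theta(t))\|_{L^\infty(I(t))}\to0.
\]
\end{itemize}
\end{thm}

\section{Preliminaries}
The reflection $x\mapsto-x$ exchanges the two boundaries and replaces $\beta$ by $-\beta$. In this section and in Section 4.1 we therefore allow any $\beta\in\R$, unless stated otherwise.

\subsection{Basic estimates and the comparison principle}
We use the standard theory of \eqref{p}; see \cite{DuLin,DuLou}, and \cite{GLL1,KM} for the advection term. There is a unique global classical solution. For $t>0$ it satisfies $u>0$ in $(g,h)$ and $g'<0<h'$. At each fixed time, $(u,g,h)$ depends continuously on $\sigma$.

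Comparison with $v'=f(v)$ gives $u\le A:=\max\{1,\|u_0\|_\infty\}$ and
\begin{equation}\label{sup}
\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le1.
\end{equation}
For large $K$, the function $A[1-(1-K(h(t)-x))^2]$ is an upper barrier on $h-1/K\le x\le h$. So $h'$ is bounded, and likewise $g'$. The $L^p$ estimates, applied in the interior and in coordinates attached to either boundary, then show that
\begin{equation}\label{reg}
u_x,\ g',\ h'\ \text{ are bounded and uniformly H\"older continuous for }t\ge1.
\end{equation}

Write $\mathcal Nw:=w_t-w_{xx}+\beta w_x-f(w)$. We need the usual comparison principle \cite[Section 2]{DuLou} in the following form.

\begin{lem}\label{comp}
{\rm(i)} Two solutions that are ordered at one time stay ordered. For data $\sigma_1\phi$ and $\sigma_2\phi$ with $\sigma_1<\sigma_2$, one has $u_1<u_2$ on the closed interval $I_1(t)$ for $t>0$.

{\rm(ii)} Let $w$ be a $C^{1,2}$ function on $\{t\ge T,\ l(t)\le x\le k(t)\}$, where $l,k$ are $C^1$, $g\le l<k$ and $w(t,k(t))=0$. Suppose that
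\[
\mathcal Nw\le0,\quad k'\le-\mu w_x(t,k),\quad k(T)<h(T),\quad w\le u\ \text{ on }\{t=T\}\cup\{x=l(t)\}.
\]
Then $k\le h$ for $t\ge T$. If $l=g$ and these four inequalities are reversed, then $k\ge h$.
\end{lem}

\noindent
Part (ii) and the strictness in (i) follow from the maximum principle and Hopf's lemma: at a contact of the two boundaries, the outer one would move strictly faster.

\subsection{Phase plane analysis and traveling waves}

\begin{lem}\label{waves}
For $\beta>-c_0$ there is $c^*=c^*(\beta)\in(0,\beta+c_0)$ such that:
\begin{itemize}
\item[(i)] $q_c$ is unbounded if $c>c^*$, while $q_{c^*}'<0$ and $q_{c^*}(-\infty)=1$;
\item[(ii)] if $s_+<c<c^*$, then $q_c$ changes sign at some $-L_c<0$, and $0<q_c<1$ on $(-L_c,0)$;
\item[(iii)] if $0<c<c^*$ and $c\le s$, then $q_c>0$ on $(-\infty,0)$, $q_c(-\infty)=0$, and $q_c$ has exactly one critical point.
\end{itemize}
The function $c^*(\beta)$ is strictly increasing, and there is $\beta^*>c_0$ such that $c^*-s$ has the sign of $\beta^*-\beta$.
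\end{lem}

\begin{proof}
For $\gamma\in\R$ and $b>0$, let $Y(r)$, $r\ge0$, solve
\[
Y''+\gamma Y'+f(Y)=0,\qquad Y(0)=0,\quad Y'(0)=b.
\]
Thus $q_c(z)=Y(-z)$ for $(\gamma,b)=(\beta-c,c/\mu)$. A critical point of $Y$ is a strict maximum if $0<Y<1$, a strict minimum if $Y>1$, and impossible if $Y=1$. A bounded monotone solution tends to a zero of $f$. So $(\gamma,b)$ has exactly one of three types:
\begin{itemize}
\item[(A)] $Y'>0$, and $Y$ crosses $1$ and is unbounded;
\item[(B)] $Y'>0$ and $Y(\infty)=1$;
\item[(C)] $Y$ reaches a maximum below $1$, then decreases while it is positive.
\end{itemize}
Types (A) and (C) are open conditions.

The function $Z=e^{\gamma r/2}Y$ satisfies $Z''=(\gamma^2/4-f(Y)/Y)Z$. If $|\gamma|\ge c_0$, it is convex while positive, so $Y\ge bre^{-\gamma r/2}$. Hence the type is (A) if $\gamma\le-c_0$, or if $\gamma=c_0$ and $b$ is large. In type (C) with $\gamma\ge c_0$, $Y$ stays positive and tends to $0$. In type (C) with $|\gamma|<c_0$, $Y$ changes sign, since otherwise $f(Y)/Y\to\lambda^2$ and $Z$ would oscillate by Sturm's theorem.

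As $b\to0$ and $\gamma\to\gamma_0>-c_0$, the quotient $Y/b$ tends in $C^1_{\rm loc}$ to the solution of $y''+\gamma_0y'+\lambda^2y=0$, $y(0)=0$, $y'(0)=1$. Since $y'$ changes sign, the type is then (C).

Next let two distinct pairs satisfy $\gamma_1\ge\gamma_2$ and $b_1\le b_2$, the second not being of type (A). We claim that the first is of type (C). On the rising parts write $Y_i'=p_i(Y_i)$. Then
\[
(p_2-p_1)'=\gamma_1-\gamma_2+\frac{f}{p_1p_2}\,(p_2-p_1),
\]
so $p_2-p_1$ is positive and increasing for $Y>0$. As $p_2$ tends to zero at some level $\le1$, $p_1$ must vanish at a lower level. This proves the claim.

Consequently each of the paths $c\mapsto(\beta-c,c/\mu)$ and $b\mapsto(c_0,b)$ starts in type (C), has exactly one point of type (B), and continues in type (A). Call these points $c^*$ and $b^*$. This gives (i)--(iii), and the claim shows that $c^*$ increases strictly with $\beta$. For $s>0$, the point $c=s$ of the first path is the point $b=s/\mu$ of the second. So $\beta^*=c_0+\mu b^*$.
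\end{proof}

\subsection{Zero number arguments}
We use Angenent's theorem only for linear equations with nonzero boundary values.

\begin{lem}[{\cite{A}; see \cite[Lemma 2.2]{DLZ}}]\label{zero}
Let $l<r$ be continuous on an open time interval. Let $\eta$ be continuous for $l(t)\le x\le r(t)$ and nonzero at both endpoints. Suppose that in the interior $\eta$ is a classical solution of $\eta_t=\eta_{xx}+b\eta_x+d(t,x)\eta$, with $b$ constant and $d$ bounded. Then the number of zeros of $\eta(t,\cdot)$ is finite and nonincreasing. It drops strictly across every time at which there is a multiple zero.
\end{lem}

Here is the first of our two observations.

\begin{prop}\label{speed}
For every solution of \eqref{p}, the limit $\bar c:=\lim_{t\to\infty}h'(t)$ exists.
\end{prop}

\begin{proof}
Fix $\tau>0$ and consider the bounded $C^1$ function $D(t):=h(t+\tau)-h(t)$. By Sard's lemma, almost every $\ell>0$ is a regular value of $D$. We claim that $D$ takes such a value only finitely often on $[1,\infty)$.

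Suppose that $D(t_0)=\ell$ with $t_0\ge1$. The solution $\tilde u(t,x):=u(t+\tau,x+\ell)$ has boundaries $\tilde g=g(\cdot+\tau)-\ell$ and $\tilde h=h+D-\ell$. As $g$ decreases and $\tilde h$ increases, $\tilde g<g<\tilde h$ for $t\ge t_0$. Let $N(t)$ be the number of zeros of $\eta:=\tilde u-u$ on $[g(t),r(t)]$, where $r:=\min\{h,\tilde h\}$. At the left endpoint $\eta>0$. At the right endpoint $\eta$ has the sign of $D-\ell$. The times with $D=\ell$ form a closed discrete set, and between them $N$ is finite and nonincreasing by Lemma \ref{zero}.

Let $t_*>t_0$ be one of these times and put $x_*:=r(t_*)$. The Stefan condition gives
\[
\eta_x(t_*,x_*)=-D'(t_*)/\mu\ne0.
\]
Say $D'(t_*)>0$; in the other case all signs are reversed. For a small $\varepsilon>0$ and all $t$ near $t_*$, we have $\eta(t,x_*-\varepsilon)>0$ and $\eta_x<0$ on $[x_*-\varepsilon,r(t)]$. The value $\eta(t,r(t))$ passes from negative to positive at $t_*$. So this interval contains one zero just before $t_*$ and none just after. On $[g(t),x_*-\varepsilon]$ the number of zeros does not increase, by Lemma \ref{zero}. Thus $N$ drops at every such $t_*$, and the claim follows.

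Every value strictly between $\liminf D$ and $\limsup D$ is taken infinitely often. Hence $D(t)$ converges. By \eqref{reg}, $|h'(t)-D(t)/\tau|\le C\tau^\alpha$ for $t\ge1$, with $C,\alpha>0$ independent of $\tau$. Therefore $\limsup h'-\liminf h'\le2C\tau^\alpha$. Let $\tau\to0$.
\end{proof}

\subsection{Upper and lower bound estimates}
The second observation is the following.

\begin{lem}\label{mass}
Let $\beta\ge c_0$. Then $g_\infty>-\infty$. If $h_\infty=\infty$, then $h(t)-st\to\infty$ and
\begin{equation}\label{Phi}
\Phi(T):=\mu\lambda\int_{I(T)}e^{\lambda(h(T)-x)}u(T,x)\,dx\ge1\qquad\text{for all }T\ge0.
\end{equation}
\end{lem}

\begin{proof}
The weight $E(t,x):=e^{-\lambda(x-st)}$ solves $E_t+E_{xx}+\beta E_x+\lambda^2E=0$. Put $M(t):=\int_{I(t)}Eu\,dx$. Since $f(u)\le\lambda^2u$, integration by parts gives $M'\le[Eu_x]_g^h$. By the Stefan conditions,
\[
\int_T^\infty\big(E(t,h)\,h'+E(t,g)\,|g'|\big)\,dt\le\mu M(T).
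\]
As $s\ge0$ and $g<0$, we have $E(t,g)\ge1$. So $g_\infty>-\infty$. If $h_\infty=\infty$, then
\[
\frac1\lambda e^{-\lambda(h(T)-sT)}=e^{\lambda sT}\int_T^\infty e^{-\lambda h}h'\,dt\le\int_T^\infty E(t,h)\,h'\,dt\le\mu M(T).
\]
This is \eqref{Phi}. The last integral is the tail of a convergent integral, so $h(T)-sT\to\infty$.
\end{proof}

We also need two standard barriers. The first is the one behind the hair-trigger effect.

\begin{lem}\label{bump}
Let $|c-\beta|<c_0$ and $L>2\pi/\sqrt{c_0^2-(c-\beta)^2}$. There are $\kappa,\varepsilon_0>0$, depending only on $f$, $c-\beta$ and $L$, with the following property. Suppose that the window $J(t):=\xi+ct+[-L/2,L/2]$ lies in $I(t)$ for $t_0\le t\le t_1$, and that $u(t_0,\cdot)\ge m>0$ on $J(t_0)$. Then
\[
u(t,\xi+ct)\ge\varepsilon_0\min\{1,me^{\kappa(t-t_0)}\}\qquad\text{for }t_0\le t\le t_1.
\]
\end{lem}

\begin{proof}
Put $2\kappa:=\lambda^2-(c-\beta)^2/4-\pi^2/L^2>0$ and $\varphi(y):=\varepsilon_0e^{(\beta-c)y/2}\cos(\pi y/L)$ for $|y|\le L/2$. Then $\varphi''+(c-\beta)\varphi'=(2\kappa-\lambda^2)\varphi$. Take $\varepsilon_0$ so small that $\varphi\le1$ and $f(v)\ge(\lambda^2-\kappa)v$ for $0\le v\le\max\varphi$. Then $\min\{1,me^{\kappa(t-t_0)}\}\varphi(x-\xi-ct)$ is a lower solution on $J(t)$ that vanishes at the endpoints.
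\end{proof}

\begin{cor}\label{hair}
If $|c-\beta|<c_0$, $g(t)-ct\to-\infty$ and $h(t)-ct\to\infty$, then \eqref{vs} holds.
\end{cor}

\begin{proof}
By Lemma \ref{bump}, $\liminf_{t\to\infty}u(t,\xi+ct)\ge\varepsilon_0$ for every $\xi$. So each limit of $u(t_n+t,ct_n+x)$ with $t_n\to\infty$ is a solution on $\R^2$ with values in $[\varepsilon_0,A]$. Such a solution equals $1$, by comparison with solutions of $v'=f(v)$ started at times tending to $-\infty$.
\end{proof}

For the second barrier, fix $a_0\in(0,\frac14)$ and $\delta_0>0$ with $f'\le-\delta_0$ on $[1-2a_0,1+a_0]$.

\begin{lem}\label{FM}
Let $\beta>-c_0$. There is $B>0$ with the following property. If $a'=-\delta a$ with $0<\delta\le\delta_0$ and $|a(T)|\le a_0$, and if $k'=c^*+Ba$, then $w:=(1+a(t))U^*(x-k(t))$ satisfies
\[
a\,\mathcal Nw\ge0,\qquad a\,\big(k'+\mu w_x(t,k)\big)\ge0\qquad\text{for }t\ge T,\ x\le k(t).
\]
In particular, $h(t)-c^*t$ is bounded above for every solution.
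\end{lem}

\begin{proof}
We have $k'+\mu w_x(t,k)=(B-c^*)a$. For some $\vartheta$ between $U^*$ and $w$,
\[
\mathcal Nw=a\big[B(1+a)|(U^*)'|+f(U^*)-(\delta+f'(\vartheta))U^*\big].
\]
The bracket is nonnegative where $U^*\ge1-a_0$. Elsewhere $|(U^*)'|$ has a positive lower bound, so a large $B>c^*$ works.

For the last assertion, choose $T$ with $u(T,\cdot)\le1+a_0/2$, by \eqref{sup}. Take $a(T)=a_0$ and $k(T)$ large. Then $h\le k\le c^*t+C$ by Lemma \ref{comp}(ii).
\end{proof}

\section{Influence of $\beta$ on the long time behavior}

\subsection{Convergence result}
The limiting velocity determines the profile near the boundary.

\begin{thm}\label{front}
As $t\to\infty$, $u(t,h(t)+\cdot)\to q_{\bar c}$ locally uniformly in $(-|I_\infty|,0]$.
\end{thm}

\begin{proof}
Let $t_n\to\infty$. By \eqref{reg} and Proposition \ref{speed}, a subsequence of $u(t_n+t,h(t_n+t)+y)$ converges locally uniformly on $\R\times(-|I_\infty|,0]$, together with its $y$-derivative. The limit is a bounded classical solution of
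\[
v_t=v_{yy}+(\bar c-\beta)v_y+f(v),\qquad v(t,0)=0,\quad-\mu v_y(t,0)=\bar c.
\]
Suppose that $v(t_0,y_0)\ne q_{\bar c}(y_0)$ at a point where both are defined. Extend $\zeta:=e^{(\bar c-\beta)y/2}(v-q_{\bar c})$ oddly to $|y|\le|y_0|$. It solves $\zeta_t=\zeta_{yy}+d\zeta$ with $d$ bounded, and it is nonzero at $\pm y_0$ for $t$ near $t_0$. But $y=0$ is a multiple zero at every time, which contradicts Lemma \ref{zero}.

Thus $v=q_{\bar c}$ wherever both are defined. Since $v$ is bounded, $q_{\bar c}$ exists on all of $(-|I_\infty|,0]$.
\end{proof}

\begin{cor}\label{cons}
{\rm(i)} If $I_\infty\ne\R$, then $u\to0$ locally uniformly in $I_\infty$. If $I_\infty$ is bounded, the solution vanishes.

{\rm(ii)} If $\beta>-c_0$ and $\bar c>s_+$, then $\bar c=c^*$.

{\rm(iii)} Let $\beta>-c_0$ and $s_+<c<c^*$. Then $\bar c=c^*$ provided that, for some $T$ and $\xi$,
\begin{equation}\label{above}
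u(T,x)>q_c(x-\xi)\qquad\text{on }[\xi-L_c,\xi].
\end{equation}
\end{cor}

\begin{proof}
(i) If $h_\infty<\infty$, then $\bar c=0$ and $q_{\bar c}\equiv0$. The case $g_\infty>-\infty$ follows by reflection. If $I_\infty$ is bounded, the bound on $u_x$ makes the convergence uniform.

(ii) Here $|I_\infty|=\infty$, so $q_{\bar c}$ is bounded and nonnegative on $(-\infty,0]$. Apply Lemma \ref{waves}(i) and (ii).

(iii) Lemma \ref{comp}(ii), with $w=q_c(x-\xi-c(t-T))$ and $l=k-L_c$, gives $\bar c\ge c$. Now use (ii).
\end{proof}

\subsection{Small advection: proof of Theorem \ref{small}}
Put $L^*:=2\pi/\sqrt{c_0^2-\beta^2}$. If $|I_\infty|\le L^*$, the solution vanishes by Corollary \ref{cons}(i). Otherwise $|I(T)|>L^*$ for some $T>0$, and Lemma \ref{bump} with $c=0$ gives a point at which $u$ does not tend to $0$. Then $I_\infty=\R$ by Corollary \ref{cons}(i), and the solution spreads by Corollary \ref{hair}.

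The set of $\sigma>0$ with $|I(T)|>L^*$ for some $T$ is open. By comparison it has the form $(\sigma^*,\infty)$. \qed

\subsection{Large advection: proof of Theorem \ref{large}}
Here $c^*\le s$, so $h(t)-st$ is bounded above by Lemma \ref{FM}. By Lemma \ref{mass}, $I_\infty$ is bounded. The solution vanishes by Corollary \ref{cons}(i). \qed

\subsection{Medium-sized advection: $c_0\le\beta<\beta^*$}
Now $0\le s<c^*$, and $g_\infty>-\infty$ by Lemma \ref{mass}.

\begin{prop}\label{tri}
Exactly one of the following holds:
\begin{itemize}
\item[(a)] $h_\infty<\infty$, and the solution vanishes;
\item[(b)] $\bar c=c^*$, and there is virtual spreading, with \eqref{vs} for all $c\in(s,c^*)$;
\item[(c)] $\bar c=s$, $h(t)-st\to\infty$, and $\|u(t,\cdot)-q_s(\cdot-h(t))\|_{L^\infty(I(t))}\to0$.
\end{itemize}
\end{prop}

\begin{proof}
If $h_\infty<\infty$, Corollary \ref{cons}(i) gives (a). Otherwise $h(t)-st\to\infty$ by Lemma \ref{mass}. So $\bar c\ge s$, and $\bar c\in\{s,c^*\}$ by Corollary \ref{cons}(ii). If $\bar c=c^*$, then (b) follows from Corollaries \ref{cons}(i) and \ref{hair}, because $c^*<\beta+c_0$.

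Let $\bar c=s$. Then $q_s$ is $V^*$ or $0$, so $q_s(-\infty)=0$. Suppose that the convergence in Theorem \ref{front} is not uniform on $I(t)$. Then there are $\varepsilon>0$, $t_n\to\infty$ and $x_n$ with
\[
u(t_n,x_n)\ge2\varepsilon,\qquad h(t_n)-x_n\to\infty.
\]
We show that this part of the solution would catch up with the front.

By \eqref{reg}, $u(t_n,\cdot)\ge\varepsilon$ on $[x_n-\delta,x_n+\delta]$, with $\delta>0$ independent of $n$. Fix $L>2\pi/c_0$, and $K$ with $f(v)\ge-Kv$ on $[0,A]$. Compare $u$ with the Dirichlet problem for $v_t=v_{xx}-\beta v_x-Kv$ on $[x_n-\delta,x_n+L+\delta]$. For large $n$ this gives
\[
u(t_n+1,\cdot)\ge m\quad\text{on }[x_n,x_n+L],
\]
with $m\in(0,1)$ independent of $n$.

Move this window with speed $\beta$, and fix $R>L/2$. The window stays to the right of $g$. Since $h'\to s<\beta$, for large $n$ there is a first time $t_n'>t_n+1$ at which its center is $h(t_n')-R$. Lemma \ref{bump} gives $u(t_n',h(t_n')-R)\ge\varepsilon_0m$. By Theorem \ref{front}, $q_s(-R)\ge\varepsilon_0m$ for every $R>L/2$. This contradicts $q_s(-\infty)=0$.
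\end{proof}

\begin{proof}[Proof of Theorems \ref{medium} and \ref{critical}]
By \eqref{Phi}, case (a) holds if $\Phi(T)<1$ for some $T$. Conversely, $\Phi(T)\to0$ in case (a). So (a) is an open condition on $\sigma$, and taking $T=0$ shows that it holds for
\[
\sigma<\Big(\mu\lambda\int_{-h_0}^{h_0}e^{\lambda(h_0-x)}\phi(x)\,dx\Big)^{-1}.
\]
Fix $c\in(s,c^*)$. Case (b) holds if \eqref{above} does. The converse follows from \eqref{vs}, since $q_c<1$ on $[-L_c,0]$. So (b) is an open condition too.

By comparison, there are $0<\sigma_*\le\sigma^*\le\infty$ such that (a) holds exactly for $\sigma<\sigma_*$ and (b) exactly for $\sigma>\sigma^*$. For the remaining $\sigma$ we have (c). When $\beta=c_0$ this is virtual vanishing, and Theorem \ref{critical} is proved.

For $\beta>c_0$ it remains to show that $\sigma_*=\sigma^*$. Suppose that $\sigma_1<\sigma_2$ both give (c). By Lemma \ref{comp}(i), $u_1(1,\cdot-\varepsilon)\le u_2(1,\cdot)$ for some $\varepsilon>0$. Hence $h_2\ge h_1+\varepsilon$ for $t\ge1$. Let $z_0$ be the maximum point of $V^*$, so that $V^*$ is strictly increasing on $(-\infty,z_0]$. Evaluating $u_1\le u_2$ at $x=h_1(t)+z_0$ and using (c), we get
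\[
V^*(z_0)\le V^*\big(z_0+h_1(t)-h_2(t)\big)+o(1)\le V^*(z_0-\varepsilon)+o(1).
\]
This contradiction proves Theorem \ref{medium} and completes the classification.
\end{proof}

\section{Uniform convergence of spreading and virtually spreading solutions}
We now prove Theorem \ref{profile}. Assume that the solution spreads or virtually spreads. We allow $-c_0<\beta<\beta^*$, so that reflection covers the left boundary in part (i). We have $\bar c=c^*$, by Corollary \ref{cons}(iii) if $|\beta|<c_0$ and by Proposition \ref{tri} otherwise.

\subsection{Convergence of the front}

\begin{lem}\label{plateau}
If $c\ge0$ and $s<c<c^*$, then $u(t,\cdot)-U^*(\cdot-h(t))\to0$ uniformly on $[ct,h(t)]$.
\end{lem}

\begin{proof}
By Theorem \ref{front} and Corollary \ref{hair}, it suffices to show that $u(t_n,x_n)\to1$ whenever $t_n$, $x_n-ct_n$ and $h(t_n)-x_n$ all tend to $\infty$.

Take $L$ as in Lemma \ref{bump}. There are $T$ and $m\in(0,1)$ such that, for all $t_0\ge T$, we have $h'(t_0)>c$ and $u(t_0,\cdot)\ge m$ on $[h(t_0)-2L,h(t_0)-L]$. Moved with speed $c$, these windows stay in $I(t)$. Their centers cover the region
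\[
t\ge T,\qquad h(T)+c(t-T)\le x+\tfrac32L\le h(t),
\]
so $u\ge\varepsilon_0m$ there. Each limit of $u(t_n+\cdot,x_n+\cdot)$ is therefore a solution on $\R^2$ with a positive lower bound. It equals $1$, as in Corollary \ref{hair}.
\end{proof}

The next argument follows \cite{DMZ}.

\begin{lem}\label{shift}
$h(t)-c^*t$ has a finite limit.
\end{lem}

\begin{proof}
Fix $s_+<c_1<c<c_2<c^*$. By Lemma \ref{plateau}, there is $T_1$ such that $u\ge1-a_0$ on $[c_1t,c_2t]$ for $t\ge T_1$. In this region $v:=1-u$ satisfies $v_t\le v_{xx}-\beta v_x-\delta_0v$ wherever $v>0$. For small $\nu>0$ the maximum principle gives
\[
v\le e^{-\delta_0(t-T_1)}+e^{-\nu(x-c_1t)}+e^{-\nu(c_2t-x)}.
\]
Hence $u(t,ct)\ge1-Ce^{-\delta t}$ for some $\delta\in(0,\delta_0]$.

Given $\varepsilon\in(0,a_0)$, take $w$ from Lemma \ref{FM} with this $\delta$, with $a(T)=-\varepsilon$ and with $k(T)=h(T)-\varepsilon$. For every large $T$ we have $k(t)>ct$ for $t\ge T$. Also $w\le u$ on $x=ct$ by the bound just proved, and on $\{T\}\times[cT,k(T)]$ by Lemma \ref{plateau}. Lemma \ref{comp}(ii) gives
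\[
h(t)-c^*t\ge h(T)-c^*T-(1+B/\delta)\varepsilon\qquad\text{for }t\ge T.
\]
Since $h(t)-c^*t$ is bounded above and $\varepsilon$ is arbitrary, it converges.
\end{proof}

\subsection{Convergence of the back}

\begin{lem}\label{back}
Let $c_0\le\beta<\beta^*$ and $s<c<c^*$. There is $\theta(t)=o(t)$ with $\theta(t)\to\infty$ such that $u(t,\cdot)-Q(\cdot-st-\theta(t))\to0$ uniformly on $[g(t),ct]$.
\end{lem}

\begin{proof}
Write $Q'=P(Q)$. Let $t_n\to\infty$, $x_n\le ct_n$ and $u(t_n,x_n)\to m\in(0,1)$. We first prove that
\begin{equation}\label{slope}
x_n-st_n\to\infty,\qquad x_n-st_n=o(t_n),\qquad u_x(t_n,x_n)\to P(m).
\end{equation}

\emph{Step 1. Position.} With $E$ as in Lemma \ref{mass}, $Eu$ is a subsolution of the heat equation in the variable $x-st$. Hence
\begin{equation}\label{gauss}
u(t,x)\le Ct^{-1/2}e^{\lambda(x-st)}.
\end{equation}
This gives the first assertion. The second follows from Lemma \ref{plateau}, applied with speeds arbitrarily close to $s$.

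For the third, take $p>0$ and a speed $c'$. Let $\psi$ solve $\psi''+(c'-\beta)\psi'+f(\psi)=0$ with $\psi(0)=m$ and $\psi'(0)=p$. Choose $z_n\to0$ with $\psi(z_n)=u(t_n,x_n)$, and put
\[
y_n(t):=x_n-z_n+c'(t-t_n),\qquad\eta_n(t,x):=u(t,x)-\psi(x-y_n(t)).
\]
Then $\eta_n(t_n,x_n)=0$. In the phase plane for $c'=s$, the origin is a source, and the orbit of $Q$ is the only one entering the saddle $(1,0)$ from $\psi<1$.

\emph{Step 2. Lower bound for the slope.} Let $p<P(m)$ and $c'=s$. The orbit of $\psi$ lies below that of $Q$. So $(\psi,\psi')\to(0,0)$ at $-\infty$, and $\psi$ is positive up to a first zero $z^+>0$, with maximum $m^+<1$ there. Fix $T>0$ with $u(t,ct)>m^+$ for $t\ge T$.

For large $n$ and $t\ge T$, $\eta_n$ is negative at the left end of $[g(t),\min\{ct,y_n(t)+z^+\}]$ and positive at the right end. Since $y_n(T)\to\infty$, we have $\eta_n(T,\cdot)\to u(T,\cdot)$ in $C^1([g(T),cT])$. As $u_x(T,g(T))>0$, the function $\eta_n(T,\cdot)$ has exactly one zero for large $n$. By Lemma \ref{zero}, $x_n$ is the only zero at time $t_n$. So $\partial_x\eta_n(t_n,x_n)\ge0$, and $\liminf u_x(t_n,x_n)\ge p$.

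\emph{Step 3. Upper bound for the slope.} Let $p>P(m)$. For $c'=s$ the function $\psi$ crosses $1$. Fix $c'\in(s,c)$ so close to $s$ that this remains true. The origin is now a focus. So $\psi'>0$ on an interval $[z^-,z^+]\ni0$ with $\psi(z^-)=0$ and $\psi(z^+)>1$.

Define $T_n$ by $y_n(T_n)+z^-=sT_n$. By Step 1, $0<t_n-T_n=o(t_n)$. For $T_n\le t\le t_n$ and large $n$, the window $y_n(t)+[z^-,z^+]$ lies in $[st,st+o(t_n)]\subset(g(t),h(t))$. The function $\eta_n$ is positive at its left end and, by \eqref{sup}, negative at its right end.

At time $T_n$, $u$ tends to $0$ in $C^1$ on the window, by \eqref{gauss} and \eqref{reg}. So $\eta_n(T_n,\cdot)$ is strictly decreasing. By Lemma \ref{zero}, $x_n$ is again the only zero at time $t_n$, and $\limsup u_x(t_n,x_n)\le p$. This proves \eqref{slope}.

\emph{Step 4. Conclusion.} By \eqref{slope}, for each $m\in(0,1)$ and all large $t$, $u(t,\cdot)$ crosses the level $m$ exactly once in $[g(t),ct]$. Let $st+\theta(t)$ be the crossing point for $m=\frac12$. Then $\theta(t)=o(t)$ and $\theta(t)\to\infty$.

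Every $C^1_{\rm loc}$ limit $v$ of $u(t,st+\theta(t)+\cdot)$ satisfies $v(0)=\frac12$, and $v'=P(v)$ wherever $0<v<1$. Hence $v=Q$. The single crossing of levels near $0$ and $1$, together with \eqref{sup}, makes the convergence uniform on $[g(t),ct]$.
\end{proof}

\subsection{Proof of Theorem \ref{profile}}
The assertions about $h$ follow from $\bar c=c^*$ and Lemma \ref{shift}, and those about $g$ follow by reflection. For the profile in (i), apply Lemma \ref{plateau} with $c=0$ to $u$ and to its reflection. For (ii), apply Lemma \ref{back} on $[g(t),ct]$ and Lemma \ref{plateau} on $[ct,h(t)]$. In each case, on each of the two subintervals, the other factor of the product tends to $1$ uniformly. \qed

\begin{thebibliography}{99}
\bibitem{A} S.B. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math., 390 (1988), 79--96.

\bibitem{AW} D.G. Aronson and H.F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math., 30 (1978), 33--76.

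\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida, \emph{Exact solution and precise asymptotics of a Fisher-KPP type front}, J. Phys. A, 51 (2018), 035204.

\bibitem{BPS} P. Brunovsk\'y, P. Pol\'a\v{c}ik and B. Sandstede, \emph{Convergence in general periodic parabolic equations in one space dimension}, Nonlinear Anal., 18 (1992), 209--215.

\bibitem{CLZ} J. Cai, B. Lou and M. Zhou, \emph{Asymptotic behavior of solutions of a reaction diffusion equation with free boundary conditions}, arXiv:1406.4629.

\bibitem{DuLin} Y. Du and Z. Lin, \emph{Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary}, SIAM J. Math. Anal., 42 (2010), 377--405.

\bibitem{DuLou} Y. Du and B. Lou, \emph{Spreading and vanishing in nonlinear diffusion problems with free boundaries}, J. Eur. Math. Soc., 17 (2015), 2673--2724.

\bibitem{DLZ} Y. Du, B. Lou and M. Zhou, \emph{Nonlinear diffusion problems with free boundaries: convergence, transition speed and zero number arguments}, SIAM J. Math. Anal., 47 (2015), 3555--3584. (arXiv:1501.06258)

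\bibitem{DMZ} Y. Du, H. Matsuzawa and M. Zhou, \emph{Sharp estimate of the spreading speed determined by nonlinear free boundary problems}, SIAM J. Math. Anal., 46 (2014), 375--396.

\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano, \emph{Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations}, Trans. Amer. Math. Soc., 366 (2014), 5541--5566.

\bibitem{FM} P.C. Fife and J.B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal., 65 (1977), 335--361.

\bibitem{GLL1} H. Gu, Z. Lin and B. Lou, \emph{Long time behavior of solutions of a diffusion-advection logistic model with free boundaries}, Appl. Math. Lett., 37 (2014), 49--53.

\bibitem{GLL2} H. Gu, Z. Lin and B. Lou, \emph{Different asymptotic spreading speeds induced by advection in a diffusion problem with free boundaries}, Proc. Amer. Math. Soc., 143 (2015), 1109--1117.

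\bibitem{GLZ} H. Gu, B. Lou and M. Zhou, \emph{Long time behavior of solutions of Fisher-KPP equation with advection and free boundaries}, J. Funct. Anal., 269 (2015), 1714--1768. (arXiv:1501.05716)

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, \emph{A short proof of the logarithmic Bramson correction in Fisher-KPP equations}, Netw. Heterog. Media, 8 (2013), 275--289.

\bibitem{KM} Y. Kaneko and H. Matsuzawa, \emph{Spreading speed and sharp asymptotic profiles of solutions in free boundary problems for nonlinear advection-diffusion equations}, J. Math. Anal. Appl., 428 (2015), 43--76.

\bibitem{Lou} B. Lou, \emph{The zero number diminishing property under general boundary conditions}, arXiv:1809.00309.

\bibitem{SLZ} N. Sun, B. Lou and M. Zhou, \emph{A diffusive Fisher-KPP equation with free boundaries and time-periodic advections}, arXiv:1601.03166.
\end{thebibliography}
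\end{document}
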